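\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{defins}[thm]{Definitions}

\def\GL{{\rm GL}}
\def\gl{{\rm gl}}
\def\Map{{\rm Map}}
\def\ev{{\rm ev}}
\def\CX{{\mathbb C}}
\def\QX{{\mathbb Q}}
\def\NX{{\mathbb N}}
\def\SDP{{\Sigma\Delta\Pi}}
\def\SD{{\Sigma\Delta}}
\def\der{\partial}
\def\calF{{\cal F}}
\def\calG{{\cal G}}
\title{A Short Proof of the Fundamental Theorem of the Differential Galois Theory of Linear Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Galois correspondence of Hardouin and Singer for linear difference-differential systems with differential parameters, together with their existence, uniqueness and torsor theorems. Both halves of the correspondence, and the torsor theorem, are read off from the injectivity of one evaluation map, whose source is the tensor square over an intermediate ring.
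\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The Gamma function solves a linear difference equation of the simplest kind and yet, by a theorem of H\"older \cite{hoelder} from 1887, it solves no algebraic differential equation. In 2008 Hardouin and Singer \cite{HS} placed this and many similar facts inside one Galois theory, which contains the Picard-Vessiot theories of difference equations \cite{PuSi}, of differential equations \cite{PuSi2003} and of parameterized differential equations \cite{CaSi}. One has automorphisms $\Sigma$ and derivations $\Delta$, in which the linear system is written, and further derivations $\Pi$, with respect to which its solutions are studied. Their main result (\cite{HS}, Theorems 2.6 and 2.7 and, in general form, Theorem 6.20 with Propositions 6.14, 6.16, 6.18 and 6.24) is the following.

\begin{quotation}\noindent{\em Suppose that the $\SD$-constants of the base field $k$ are $\Pi$-differentially closed. A linear system over $k$ has a unique Picard-Vessiot ring $R$, and the total ring of quotients $K$ of $R$ has no new constants. The automorphism group $G$ is a linear differential algebraic group, and $R$ is the coordinate ring of a $G$-torsor. The closed subgroups of $G$ correspond bijectively to the intermediate $\SDP$-rings in which every non-zerodivisor is a unit.}\end{quotation}

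There are two difficulties. The ring $K$ and the intermediate rings $F$ need not be fields, and $R$ need not be finitely generated as an algebra. In \cite{HS} the first is met by splitting $R$, $K$ and $F$ with idempotents, replacing $\Sigma$ by powers of its elements, recognizing each piece of $K$ as a Picard-Vessiot extension of a piece of $F$, and proving two correspondences between ideals. The second is met with Kolchin's theorem on extending differential homomorphisms.

The shortest alternative we know is the Hopf-algebraic method of Takeuchi \cite{takeuchi}, extended to products of fields by Amano and Masuoka \cite{AM, AMT} and used for difference parameters in \cite{DHW, OW}. It matches intermediate rings with coideals of $K\otimes_kK$, then ideals of this ring with ideals of a Hopf algebra, and then coideals with Hopf ideals. That method gives more than we do, since it handles group schemes and arbitrary constants. To reach the theorem above, however, it must be supplemented by a proof that there are no new constants and by a passage from group schemes to their points. For a single parametric derivation, Wibmer \cite{wibmer} and Di Vizio and Hardouin \cite{DH} construct a Picard-Vessiot ring without new constants by prolongation; this construction does not cover several derivations.

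In this paper we prove the whole theorem, for any number of operators, from three short lemmas and textbook algebra. We never pass to powers of $\Sigma$, never regard $K$ as a Picard-Vessiot extension of $F$, and use no correspondence between ideals and no coalgebra. The central statement is this ({\em cf.}~Proposition~\ref{key}).

\begin{quotation}\noindent{\em The map $K\otimes_FK\to\Map(H,K)$ that sends $a\otimes b$ to $h\mapsto a\,h(b)$ is injective if $H$ is the group fixing $F$, and also if $F$ is the ring fixed by $H$.}\end{quotation}

\noindent Applied to the element $a\otimes1-1\otimes a$, the first case gives one half of the correspondence. Applied to an equation of $H$, the second gives the other half. The case $F=k$ gives the torsor theorem. Both cases come from one instance of Gaussian elimination, Lemma~\ref{disjoint}. That lemma needs no simplicity or transitivity hypothesis, and so it serves for $\Sigma\cup\Delta$ and for $H$ alike.

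The ingredients have a history, and what we claim is their arrangement. The evaluation map is familiar from finite Galois theory \cite{CHR}. The constant matrix $Z^{-1}\otimes Z$ is a standard tool \cite{takeuchi, PuSi}. The element $a\otimes1-1\otimes a$ is used, for $F=k$, in \cite[Theorem 1.27]{PuSi2003}, \cite[Lemma 6.19]{HS} and \cite[Proposition 3.18]{AOT}. For fields, Lemma~\ref{disjoint} is the classical linear disjointness lemma of Artin and Kolchin, and for simple rings it is part of the theory in \cite{AM, AMT}. Lemma~\ref{extend} is a form of the structure theorem of Tressl \cite{tressl} and Trushin \cite[Sections 6 and 7]{trushin}; we include a direct proof. The idea that a {\em non-differential} extension of a homomorphism can replace Kolchin's theorem is Trushin's.

Section~\ref{galoistheory} contains the definitions and the theorems. In Section~\ref{relations} we record a direct proof of the criterion from which \cite{HS} deduces H\"older's theorem. Section~\ref{proofs}, which is independent of Section~\ref{relations}, contains the proofs of the theorems. No result of \cite{HS} is used.

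\section{Galois Theory}\label{galoistheory}

All rings are commutative and contain $\QX$. The sets $\Sigma$ and $\Delta$ are arbitrary. The set $\Pi$ is finite, as in the differential algebra of \cite{DAAG} on which \cite{HS} rests. Any of the three may be empty. References in parentheses show where each result is proved.

\begin{defins}
(a) A {\em $\SDP$-ring} is a ring on which the elements of $\Sigma$ act as automorphisms and those of $\Delta$ and $\Pi$ as derivations, all commuting with one another. An ideal is {\em stable} if every operator maps it into itself. A nonzero $\SDP$-ring is {\em simple} if it has no proper nonzero stable ideal.

(b) A {\em constant} is an element fixed by $\Sigma$ and killed by $\Delta$. The constants of $S$ form a $\Pi$-ring $S^\SD$. Braces, as in $S\{z\}$, denote generation as a $\Pi$-ring.

(c) A $\Pi$-field is {\em $\Pi$-closed} if each finite system of $\Pi$-polynomial equations and inequations over it that is solvable in a $\Pi$-field extension is solvable in the field itself. Such a field is algebraically closed.
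\end{defins}

Except in Section~\ref{relations}, $k$ is a $\SDP$-field and $C=k^\SD$ is $\Pi$-closed. We fix a system
\begin{equation}\label{system}
\sigma(Z)=A_\sigma Z\quad(\sigma\in\Sigma),\qquad \delta(Z)=B_\delta Z\quad(\delta\in\Delta),
\end{equation}
where $A_\sigma\in\GL_n(k)$ and $B_\delta\in\gl_n(k)$ satisfy the integrability conditions
\begin{gather*}
\sigma(A_{\sigma'})A_\sigma=\sigma'(A_\sigma)A_{\sigma'},\qquad
\sigma(B_\delta)A_\sigma=\delta(A_\sigma)+A_\sigma B_\delta,\\
\delta(B_{\delta'})+B_{\delta'}B_\delta=\delta'(B_\delta)+B_\delta B_{\delta'}.
\end{gather*}

\begin{defin}
A {\em $\SDP$-Picard-Vessiot ring (PV ring)} for (\ref{system}) is a simple $\SDP$-$k$-algebra of the form $R=k\{Z,1/\det Z\}$, where $Z\in\GL_n(R)$ satisfies (\ref{system}).
\end{defin}

The operators extend uniquely to the total ring of quotients $K$ of $R$. Let $G$ be the group of $\SDP$-$k$-automorphisms of $K$. For a subring $F$ of $K$, let $G(K/F)$ be the subgroup fixing $F$ pointwise. For a subgroup $H$, let $K^H$ be its fixed ring.

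\begin{thm}\label{thmPV} {\em (Propositions~\ref{constants} and~\ref{unique})}
The system (\ref{system}) has a PV ring $R$, unique up to $\SDP$-$k$-isomorphism. It is reduced, $K$ is a finite product of fields, and $K^\SD=C$.
\end{thm}

\begin{thm}\label{thmtorsor} {\em (Lemmas~\ref{maps} and~\ref{closed}, Proposition~\ref{torsor})}
Restriction identifies $G$ with the group of $\SDP$-$k$-automorphisms of $R$. The formula $g(Z)=ZM_g$ identifies $G$ with a Kolchin closed subgroup of $\GL_n(C)$. The ring $R$ is the coordinate ring of a $G$-torsor over $k$, and the action of $G$ on this torsor induces its action on $R$.
\end{thm}

\begin{thm}\label{fundthm} {\em (Section~\ref{galoissec})}
Let $\calF$ be the set of $\SDP$-rings $F$ with $k\subset F\subset K$ in which every non-zerodivisor is a unit. Let $\calG$ be the set of Kolchin closed subgroups of $G$. Then $F\mapsto G(K/F)$ and $H\mapsto K^H$ are mutually inverse bijections between $\calF$ and $\calG$.
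\end{thm}

The applications in \cite{HS} also use a comparison with the theory without parameters, which we obtain as Corollary~\ref{dense}.

\section{Differential Relations Among Indefinite Sums}\label{relations}

The first application in \cite{HS} is their Proposition 3.1. It can be proved directly, by a minimal relation argument of the kind that goes back to Ostrowski \cite{ostrowski}, and no closedness hypothesis is then needed. We claim no novelty for this. Here $\Sigma=\{\sigma\}$, $\Delta=\emptyset$ and $\Pi=\{\der\}$.

\begin{prop}\label{sums}
Let $k$ be a $\sigma\der$-field and $S\supset k$ a $\sigma\der$-ring. Let $z_1,\dots,z_n\in S$ satisfy $\sigma(z_i)-z_i=a_i\in k$. If the $z_i$ are differentially dependent over $k$, then $L(a_1,\dots,a_n)=\sigma(f)-f$ for some $f\in k$ and some nonzero homogeneous linear differential polynomial $L$ over $k^\sigma$. The converse holds if $S^\sigma=k^\sigma$.
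\end{prop}

\begin{proof}
Extend $\sigma$ to $k\{y_1,\dots,y_n\}$ by $\sigma(\der^jy_i)=\der^jy_i+\der^ja_i$. This action commutes with evaluation at $z$ and with the partial derivatives in the variables $\der^jy_i$. Fix finitely many of these variables among which there is a relation, and a graded monomial order on them. Let $P$ be a monic relation with least leading monomial. That monomial cancels in the relation $\sigma(P)-P$, so $\sigma(P)=P$. Some partial derivative of $P$ of order $\deg P-1$ has the form $L(y)-f$ with $L$ homogeneous linear and nonzero. It too is fixed by $\sigma$, which says that $L$ has coefficients in $k^\sigma$ and that $L(a)=\sigma(f)-f$. Conversely, this equation gives $L(z)-f\in S^\sigma$.
\end{proof}

If $\Gamma$ were differentially algebraic over $\CX(x)$, then so would be $z=\Gamma'/\Gamma$, which satisfies $z(x+1)-z(x)=1/x$. We would get $L(1/x)=f(x+1)-f(x)$ with $0\neq L\in\CX[\frac{d}{dx}]$ and $f\in\CX(x)$. The left side has exactly one integer pole. The right side has none if $f$ has none, and otherwise has the two poles $\alpha-1$ and $\beta$, where $\alpha$ and $\beta$ are the least and greatest integer poles of $f$. This proves H\"older's theorem.

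\section{Proofs of the Theorems}\label{proofs}

\subsection{Three Lemmas}

Call a ring {\em semisimple} if it is a finite product of fields. Each ideal of such a ring is generated by an idempotent. Since derivations kill idempotents, each ideal is preserved by every derivation. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The nilradical of a $\QX$-algebra is preserved by every derivation \cite[Lemma 1.8]{kaplansky}.
\item[(F2)] (Ritt-Raudenbush, \cite[Ch.~III]{DAAG}.) In a finitely $\Pi$-generated algebra over a $\Pi$-field, a radical $\Pi$-ideal is the radical of a finitely generated $\Pi$-ideal and is a finite intersection of prime $\Pi$-ideals. With the definition of a $\Pi$-closed field, this gives the differential Nullstellensatz: if $D$ is a reduced, finitely $\Pi$-generated $C$-algebra and $0\ne d\in D$, then some $\Pi$-$C$-homomorphism $D\to C$ does not kill $d$.
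\item[(F3)] If the zero ideal of a ring is a finite intersection of primes, then the total ring of quotients is semisimple.
\item[(F4)] Over a field of characteristic zero, a tensor product of two reduced algebras is reduced. Over an algebraically closed field, a tensor product of two domains is a domain \cite[Ch.~V, \S\S15, 17]{bourbaki}.
\item[(F5)] Let $A\subset B$ be domains, with $B$ a finitely generated $A$-algebra. There is a nonzero $u\in A$ such that any homomorphism from $A$ to an algebraically closed field that does not kill $u$ extends to $B$ \cite[Proposition 5.23]{AtMac}.
\item[(F6)] (Dickson.) A subset of $\NX^m$ has finitely many minimal elements for the componentwise order.
\end{enumerate}

\begin{lem}\label{disjoint}
Let $L$ be a semisimple ring and $T$ an $L$-algebra. Let $\Lambda$ be a set of automorphisms and derivations acting compatibly on $L$ and $T$. Write $L^\Lambda$ and $T^\Lambda$ for the rings of elements fixed by the automorphisms and killed by the derivations. Then the multiplication map $L\otimes_{L^\Lambda}T^\Lambda\to T$ is injective.
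\end{lem}

\begin{proof}
Let $t_1,\dots,t_r\in T^\Lambda$. The module $N=\{a\in L^r \mid \sum a_it_i=0\}$ is preserved by $\Lambda$, acting coordinatewise. The $j$-th coordinates of the $a\in N$ with $a_1=\dots=a_{j-1}=0$ form an ideal $e_jL$, with $e_j$ idempotent, and $\Lambda$ preserves this ideal. An automorphism permutes the finitely many factors of $L$, so those in $\Lambda$ fix $e_j$. Hence $\Lambda$ also preserves
\[W=(1-e_1)L\times\dots\times(1-e_r)L .\]
Clearing coordinates from left to right shows that $L^r=N+W$. The first nonzero coordinate of a vector in $N\cap W$ would lie in some $e_jL\cap(1-e_j)L=0$. So $L^r=N\oplus W$, and the projection onto $N$ commutes with $\Lambda$.

The projections $n_1,\dots,n_r\in N$ of the standard basis vectors therefore have coordinates $n_{ji}\in L^\Lambda$. Each $a\in N$ equals its projection $\sum_ja_jn_j$, so
\[\sum_ia_i\otimes t_i=\sum_ja_j\otimes\sum_in_{ji}t_i=0.\qedhere\]
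\end{proof}

\begin{lem}\label{specialize}
Let $L$ be a semisimple $\SDP$-ring with $L^\SD=C$. Let $T=L\{c_1,\dots,c_r\}$ be a reduced $\SDP$-$L$-algebra, where the $c_i$ are constants. Then $T=L\otimes_CC\{c_1,\dots,c_r\}$. For each nonzero $u\in T$ there is a $\SDP$-$L$-homomorphism $\phi:T\to L$ with $\phi(u)\neq0$.
\end{lem}

\begin{proof}
The ring $D=C\{c_1,\dots,c_r\}$ consists of constants, so $T=L\otimes_CD$ by Lemma~\ref{disjoint}. Write $u=\sum l_i\otimes d_i$ with the $l_i$ linearly independent over $C$ and $d_1\ne0$. By (F2) there is a $\Pi$-$C$-homomorphism $\psi:D\to C$ with $\psi(d_1)\neq0$. Take $\phi={\rm id}\otimes\psi$.
\end{proof}

The third lemma says that (F5) survives differential finite generation. The extension it provides is only a ring homomorphism, and that is all we shall need.

\begin{lem}\label{extend}
Let $A\subset B$ be $\Pi$-domains with $B=A\{b_1,\dots,b_r\}$. There is a nonzero $u\in A$ such that any ring homomorphism from $A$ to an algebraically closed field that does not kill $u$ extends to a ring homomorphism on $B$.
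\end{lem}

\begin{proof}
Let $\Pi=\{\der_1,\dots,\der_m\}$. Order the symbols $v=\der_1^{e_1}\cdots\der_m^{e_m}y_i$ lexicographically by $(\sum e_j,i,e_1,\dots,e_m)$. Each symbol has finitely many predecessors. For $\der\in\Pi$ we have $v<\der v$, and $v<w$ implies $\der v<\der w$. Let $\bar v\in B$ be the value of $v$ at $y_i=b_i$, and let $B_v=A[\bar w\mid w<v]$. Then $\der(B_v)\subset B_{\der v}$.

Call $v$ {\em dependent} if $\bar v$ is a root of a nonzero polynomial $P$ over $B_v$. Taking $P$ of least degree, we have $s_v=P'(\bar v)\ne0$. We claim that
\begin{equation}\label{separant}
s_v\bar w\in B_w\quad\mbox{for every proper derivative $w$ of $v$.}
\end{equation}
For $w=\der v$, apply $\der$ to $P(\bar v)=0$. If (\ref{separant}) holds for $w$, then, as $s_v\in B_w$, the element $s_v\,\der\bar w=\der(s_v\bar w)-\der(s_v)\bar w$ lies in $B_{\der w}$. This proves the claim.

By (F6) there are dependent symbols $v_1,\dots,v_t$ such that every other dependent symbol is a proper derivative of one of them. Put $s=s_{v_1}\cdots s_{v_t}$, choose a symbol $v\geq v_1,\dots,v_t$, and let $B'=B_v[\bar v,1/s]$. For $w>v$, the element $\bar w$ lies in $B_w[1/s]$ if $w$ is dependent, by (\ref{separant}), and is transcendental over $B_w[1/s]$ otherwise. Thus $B[1/s]$ is a polynomial ring over $B'$, and any homomorphism on $B'$ extends to it. Now apply (F5) to the finitely generated $A$-algebra $B'$.
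\end{proof}

\subsection{$\SDP$-Picard-Vessiot Rings}

\begin{prop}\label{constants}
Let $R$ be a simple, finitely $\Pi$-generated $\SDP$-$k$-algebra, with total ring of quotients $K$. Then $R$ is reduced, $K$ is semisimple, and $K^\SD=C$.
\end{prop}

\begin{proof}
The nilradical of $R$ is stable by (F1), hence zero. So $K$ is semisimple by (F2) and (F3). Every $\SDP$-ring between $R$ and $K$ is simple, because each of its nonzero ideals contains a nonzero element of $R$. In particular a nonzero constant of $K$, which generates a stable ideal of $K$, is a unit.

Let $c\in K^\SD$. Then $C\{c\}$ is a domain, and so is $A=k\{c\}=k\otimes_CC\{c\}$, by Lemma~\ref{specialize} and (F4). The kernels of the projections of $K$ onto its factors are finitely many $\Pi$-ideals with zero intersection. Hence one projection $\pi$ is injective on $A$, and we identify $A$ with $\pi(A)$.

Let $u\in A$ be given by Lemma~\ref{extend} for $A\subset\pi(R\{c\})$. Lemma~\ref{specialize} gives a $\SDP$-$k$-homomorphism $\phi:A\to k$ with $\phi(u)\ne0$. By the choice of $u$, it extends to a ring homomorphism from $R\{c\}$ to an algebraic closure of $k$. The ideal of $R\{c\}$ generated by $\ker\phi$ is therefore proper. It is stable because $\ker\phi$ is, so it is zero. Hence $c=\phi(c)\in k$, and so $c\in C$.
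\end{proof}

If $Z$ and $Z'$ are invertible solutions of (\ref{system}) in one $\SDP$-$k$-algebra, a direct computation shows that $Z^{-1}Z'$ has constant entries. We use this repeatedly.

\begin{lem}\label{maps}
Let $R$ and $R'$ be PV rings for (\ref{system}), with solution matrices $Z$ and $Z'$, and let $K$ be the total ring of quotients of $R$. A $\SDP$-$k$-homomorphism $g:R'\to K$ is an isomorphism onto $R$, and $g(Z')=ZM_g$ with $M_g\in\GL_n(C)$.
\end{lem}

\begin{proof}
The matrix $M_g=Z^{-1}g(Z')$ is constant, so it lies in $\GL_n(C)$ by Proposition~\ref{constants}. Thus $g(R')=R$. The kernel is zero because $R'$ is simple.
\end{proof}

\begin{prop}\label{unique}
The system (\ref{system}) has a PV ring, and any two are isomorphic.
\end{prop}

\begin{proof}
Let $X$ be an $n\times n$ matrix of $\Pi$-indeterminates. Extend $\Sigma$ and $\Delta$ to $k\{X,1/\det X\}$ so that they commute with $\Pi$ and $X$ satisfies (\ref{system}). Each $\sigma$ is bijective because $A_\sigma$ is invertible, and the operators commute by the integrability conditions. Divide by a maximal proper stable ideal. On the quotient each $\sigma$ is surjective, and is injective because its kernel is stable. So the quotient is a PV ring.

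Now let $R,R',K$ be as in Lemma~\ref{maps}. The ring $K\otimes_kR'$ is reduced by (F4). It is $\Pi$-generated over $K$ by the entries and the inverse determinant of the constant matrix $(Z\otimes1)^{-1}(1\otimes Z')$. Lemma~\ref{specialize}, with $u=1$, maps it to $K$. The resulting map $R'\to K$ is an isomorphism onto $R$ by Lemma~\ref{maps}.
\end{proof}

\subsection{$\SDP$-Galois Groups and the Correspondence}\label{galoissec}

Fix a PV ring $R$ and keep the notation of Section~\ref{galoistheory}. By Lemma~\ref{maps}, the elements of $G$, the $\SDP$-$k$-automorphisms of $R$ and the $\SDP$-$k$-homomorphisms $R\to K$ are the same things. The map $g\mapsto M_g$ embeds $G$ as a subgroup of $\GL_n(C)$.

\begin{lem}\label{closed}
{\em 1.} If $F\in\calF$, then $G(K/F)$ is Kolchin closed in $\GL_n(C)$. In particular $G$ is.

\noindent{\em 2.} If $H$ is a subgroup of $G$, then $K^H\in\calF$.
\end{lem}

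\begin{proof}
1. A matrix $M\in\GL_n(C)$ belongs to $G(K/F)$ if and only if
\begin{equation}\label{rel}
P(ZM)=0\quad\mbox{for all $P\in F\{X,1/\det X\}$ with $P(Z)=0$.}
\end{equation}
Necessity is clear. Conversely, (\ref{rel}) for the $P$ with coefficients in $k$ shows that $Z\mapsto ZM$ defines a $\Pi$-$k$-homomorphism $g:R\to K$. It commutes with $\Sigma$ and $\Delta$ because $ZM$ solves (\ref{system}), so $g\in G$. Write $f\in F$ as $r(Z)/s(Z)$, with $r$ and $s$ over $k$. Then (\ref{rel}) for $P=r-fs$ gives $g(f)=f$. Finally, expanding the coefficients of $P(ZX)$ in a $C$-basis of $K$ turns (\ref{rel}) into a system of $\Pi$-polynomial equations for $M$ over $C$.

2. Clearly $K^H$ is a $\SDP$-ring containing $k$. Let $a$ be a non-zerodivisor of $K^H$. The idempotent generating the annihilator of $a$ in $K$ is fixed by $H$, so it is zero. Hence $a$ is a unit of $K$, and its inverse is fixed by $H$.
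\end{proof}

Each $F\in\calF$ is semisimple by (F3), since it is a subring of a finite product of fields and is its own total ring of quotients. Splitting $F$ into its factors and using (F4), we see that $K\otimes_FK$ is reduced. We regard this $\SDP$-ring as a $K$-algebra through the left factor, and put
\[Y=(Z\otimes1)^{-1}(1\otimes Z),\]
a constant matrix. Each $g\in G(K/F)$ defines a $\SDP$-$K$-homomorphism
\[\ev_g:K\otimes_FK\to K,\qquad a\otimes b\mapsto a\,g(b),\]
and $\ev_g(Y)=M_g$.

\begin{prop}\label{key}
Let $F\in\calF$ and let $H$ be a subgroup of $G$. Suppose that {\em (i)} $H=G(K/F)$, or that {\em (ii)} $F=K^H$. If $t\in K\otimes_FK$ and $\ev_h(t)=0$ for all $h\in H$, then $t=0$.
\end{prop}

\begin{proof}
(i) Let $t\neq0$. Multiplying $t$ by a unit $1\otimes s$, where $s\in R$ is a common denominator, we may assume that $t$ lies in
\[T=K\cdot(1\otimes R)=K\{Y,1/\det Y\}.\]
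Lemma~\ref{specialize} gives a $\SDP$-$K$-homomorphism $\phi:T\to K$ with $\phi(t)\ne0$. The map $R\to K$, $r\mapsto\phi(1\otimes r)$, is an element $g$ of $G$. If $f\in F$ and $f=r/r'$ with $r,r'\in R$, then $1\otimes r=f\otimes r'$. Applying $\phi$ gives $g(r)=f\,g(r')$, that is, $g(f)=f$. So $g\in H$, and $\ev_g(t)=\phi(t)\ne0$.

(ii) Let $T=\Map(H,K)$ be the $K$-algebra of all functions $H\to K$. Let $H$ act on it by $(h\cdot f)(x)=h(f(h^{-1}x))$; on constant functions this is the action on $K$. The invariant functions are exactly those of the form $x\mapsto x(b)$ with $b\in K$, so $T^H\simeq K$ as $F$-algebras. Lemma~\ref{disjoint}, with $L=K$ and $\Lambda=H$, says that $K\otimes_FK\to T$ is injective. This map is $t\mapsto(x\mapsto\ev_x(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fundthm}]
Both maps are well defined by Lemma~\ref{closed}.

Let $F\in\calF$ and let $a\in K$ be fixed by $G(K/F)$. Every $\ev_g$ with $g\in G(K/F)$ kills $a\otimes1-1\otimes a$, so $a\otimes1=1\otimes a$ by Proposition~\ref{key}(i). As $F$ is semisimple, there is an $F$-linear projection $\rho:K\to F$. Applying $\rho\otimes{\rm id}$ gives $a=\rho(a)\in F$. Hence $K^{G(K/F)}=F$.

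Let $H\in\calG$ and $F=K^H$. Let $p\in C\{X,1/\det X\}$ vanish on $H$, and consider $p(Y)\in K\otimes_FK$. For $h\in H$ we have $\ev_h(p(Y))=p(M_h)=0$, so $p(Y)=0$ by Proposition~\ref{key}(ii). Then $p(M_g)=\ev_g(p(Y))=0$ for every $g\in G(K/F)$. Since $H$ is closed, $G(K/F)\subset H$. The other inclusion is clear.
\end{proof}

\subsection{Torsors}

Let $V\subset\GL_n$ be the $\Pi$-variety over $k$ defined by the relations satisfied by $Z$, so that $R$ is its coordinate ring. Let $C\{G\}$ be the coordinate ring of $G$, that is, the ring of functions on $G$ induced by $C\{X,1/\det X\}$. We again write $X$ for the matrix of coordinate functions. To say that $V$ is a {\em $G$-torsor} under right multiplication is to say that $(v,g)\mapsto(v,vg)$ is an isomorphism $V\times G\to V\times V$ over $k$. On coordinate rings this is the following statement.

\begin{prop}\label{torsor}
There is an isomorphism of $\Pi$-$R$-algebras
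\[R\otimes_kR\to R\otimes_CC\{G\},\qquad 1\otimes Z\mapsto(Z\otimes1)(1\otimes X).\]
Followed by evaluation at $M_g$, it sends $1\otimes r$ to $g(r)$.
\end{prop}

\begin{proof}
Map both rings to $\Map(G,K)$, with its pointwise $\Pi$-structure, by
\[r\otimes s\mapsto(g\mapsto r\,g(s)),\qquad r\otimes p\mapsto(g\mapsto r\,p(M_g)).\]
The first map is injective by Proposition~\ref{key}(i) with $F=k$, since $R\otimes_kR\subset K\otimes_kK$. The second is injective, as one sees by expanding in a $C$-basis of $R$. The images are $\Pi$-generated over $R$ by the entries and inverse determinants of $g\mapsto ZM_g$ and of $g\mapsto M_g$ respectively. Since $Z\in\GL_n(R)$, the images coincide. This gives the isomorphism and both formulas.
\end{proof}

This completes the proofs of Theorems~\ref{thmPV}, \ref{thmtorsor} and~\ref{fundthm}. We finish with the comparison result (\cite{HS}, Proposition 2.8), for which the preceding results are also used with $\Pi$ forgotten. This is permitted because $C$ is algebraically closed.

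\begin{cor}\label{dense}
The ring $S=k[Z,1/\det Z]$ is the PV ring of (\ref{system}) over the $\SD$-field $k$, and $G$ is Zariski dense in its group $G_S$ of $\SD$-$k$-automorphisms.
\end{cor}

\begin{proof}
Let $S'$ be a PV ring over the $\SD$-field $k$, with solution matrix $Z'$. As in Proposition~\ref{unique}, Lemma~\ref{specialize} applied to $K\otimes_kS'$ gives a $\SD$-$k$-homomorphism $S'\to K$. It is injective and sends $Z'$ into $Z\,\GL_n(C)$, so $S'\simeq S$.

Clearly $G\subset G_S$. If $p\in C[X,1/\det X]$ vanishes on $G$, then $p(Y)\in S\otimes_kS\subset K\otimes_kK$ is zero by Proposition~\ref{key}(i). Applying $a\otimes b\mapsto a\,\gamma(b)$ shows that $p$ vanishes at every $\gamma\in G_S$.
\end{proof}

\end{document}
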